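\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\csim}{\stackrel{c}{\sim}}
\newcommand{\Cc}[1]{\mathcal{C}(#1)/\!\csim}
\newcommand{\Autc}{\mathrm{Aut}_{\mathrm{c}}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\Sp}[1]{\Omega^{\mathrm{spin}}_{#1}}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Link concordances up to surface-concordance]{Link concordances up to surface-concordance and the completeness of the 4-dimensional Milnor invariants}
\author{Claude}
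\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara defined Milnor-type invariants for the concordances between two links, and proved that they classify these annuli up to link-homotopy when the links are slice. We classify the same annuli up to the finer relation of surface-concordance, for arbitrary links. A complete invariant consists of longitudes in Levine's algebraic closure of the link group, one mod $2$ invariant for each component, and a spin bordism class. We deduce that the Milnor-type invariants are complete for surface-concordance if and only if all Milnor invariants of the boundary link vanish. We also compute the group of self-concordances for slice links, and for $2$-component links with linking number $\pm1$.
\end{abstract}

\maketitle

\section*{Introduction}

All manifolds and embeddings in this paper are smooth, and $I=[0,1]$. Links are ordered and oriented, have $n$ components, and lie in the interior of the unit ball $B^3$.

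A \emph{concordance} from a link $L$ to a link $L'$ is a disjoint union of $n$ annuli in $B^3\times I$, the $i$th of which joins the $i$th component of $L\times\{0\}$ to that of $L'\times\{1\}$, compatibly with orientations. Meilhan and Yasuhara \cite{MY} studied the set $\CC(L,L')$ of all such surfaces modulo two relations. One is \emph{link-homotopy}, during which a component may cross itself but not the others. The other is \emph{surface-concordance}: we write $C\csim C'$ if $C\times\{0\}$ and $C'\times\{1\}$ are joined in $(B^3\times I)\times I$ by $n$ disjoint copies of $(S^1\times I)\times I$ whose remaining boundary is $\partial C\times I$. Surface-concordance implies link-homotopy \cite{BT}. Modulo either relation, $\CC(L)=\CC(L,L)$ is a group under stacking. When $L$ is the trivial link $O_n$, the elements of $\CC(L)$ are called \emph{$2$-string links}.

Let $\pi_L$ be the group of $L$. For a group $G$, let $\Gamma_kG$ be the lower central series and $N_kG=G/\Gamma_kG$. Two families of surface-concordance invariants are defined in \cite{MY}. The \emph{Artin-type invariants} are the isomorphisms $\varphi_k(C)\colon N_k\pi_{L'}\to N_k\pi_L$ induced by $C$. The \emph{Milnor $\overline\mu^{(4)}$-invariants} are the Magnus coefficients of the longitudes of $C$, taken modulo Milnor invariants of $L$. The main theorem of \cite{MY} says that, for a slice link $L$, the $\overline\mu^{(4)}$-invariants with non-repeated indices classify $\CC(L)$ up to link-homotopy. The case $L=O_n$ is due to Audoux, Meilhan and Wagner \cite{AMW}, building on \cite{ABMW}.

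Our purpose is to obtain a classification up to surface-concordance, and to do so for all links.

\subsection*{Milnor-type invariants}
We first determine exactly when the invariants of \cite{MY} suffice. Repeated indices are now allowed.

\begin{thm}\label{thm:milnor}
For concordant links $L$ and $L'$, the following are equivalent.
\begin{itemize}
\item[(i)] All Milnor invariants of $L$ vanish.
\item[(ii)] The Milnor $\overline\mu^{(4)}$-invariants classify $\CC(L,L')$ up to surface-concordance.
\item[(iii)] The invariants $\varphi_k$, $k\ge1$, classify $\CC(L,L')$ up to surface-concordance.
\end{itemize}
\end{thm}

Condition (i) holds for slice links, but also for boundary links, and more generally for sublinks of homology boundary links. As a consequence of the theorem and its proof, the group $\Cc{L}$ is torsion-free if and only if (i) holds (Corollary \ref{cor:torsion}).

In the slice case we can identify this group. Denote by $\wh G$ Levine's algebraic closure of a group $G$ (see Section \ref{sec:closure}), by $F_n$ the free group of rank $n$, and by $\Autc$ the group of automorphisms which send each meridian to one of its conjugates.

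\begin{thm}\label{thm:slice}
If $L$ is slice, the action on $\wh\pi_L$ gives an isomorphism
$$\Cc{L}\ \stackrel{\simeq}{\longrightarrow}\ \Autc(\wh\pi_L)\simeq\Autc(\wh F_n).$$
Moreover, every $2$-string link is surface-concordant to a ribbon one.
\end{thm}

The first assertion refines \cite[Thm.~1]{MY}, which gives a surjection onto each $\Autc(N_k\pi_L)$. The second strengthens the key step of \cite{AMW}, where the same is proved up to link-homotopy.

The algebraic input for Theorem \ref{thm:slice}, and for the sufficiency of (i) in Theorem \ref{thm:milnor}, is the recent solution of the strong parafree conjecture by Ionin, Ivanov, Kuzminskiy and Mikhailov \cite{IIKM}; see also Tursunbaev and Ignatev \cite{TI}. The paper \cite{IIKM} also contains the closest earlier topological results. It shows that all $2$-links are slice. It also shows that two systems of surfaces of the same genera, with one surface bounded by each component of a given link, are concordant when their push-offs are trivial on fundamental groups \cite[Thm.~F, Cor.~F.1]{IIKM}. Our surfaces have two boundary circles each, and the arcs joining these circles carry the invariants.

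\subsection*{Arbitrary links}
For a general link it is convenient to parametrize the annuli. Up to isotopy, the parametrizations of a given concordance differ by Dehn twists. In Section \ref{sec:inv} we associate with parametrized concordances $c,c'$ from $L$ to $L'$:
\begin{itemize}
\item \emph{longitudes} $l_i(c)\in\wh\pi_L$, for $1\le i\le n$;
\item \emph{Rokhlin invariants} $\rho_i(c,c')\in\Z/2$, which compare the framings of $c$ and $c'$ along an arc crossing the $i$th annulus;
\item when the longitudes agree and all $\rho_i$ vanish, the class $\beta(c,c')\in\Sp4(B\wh\pi_L)$ of the closed $4$-manifold obtained by gluing the two exteriors.
\end{itemize}

\begin{thm}\label{thm:all}
Let $L$ and $L'$ be any concordant links. Two parametrized concordances $c,c'$ from $L$ to $L'$ are surface-concordant if and only if
$$l_i(c)=l_i(c')\ \text{ and }\ \rho_i(c,c')=0\ \text{ for all $i$,}\qquad\text{and}\qquad \beta(c,c')=0.$$
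Two elements of $\CC(L,L')$ are surface-concordant if and only if they have parametrizations satisfying these conditions.
\end{thm}

This theorem does not depend on \cite{IIKM}. Its proof follows the surgery method which Kervaire used for knots \cite{Ker}, and which Cochran \cite{Coc} and Le Dimet \cite{LD} developed for links of spheres and disks. The use of the algebraic closure as a target goes back to Levine \cite{Lev}. For connected surfaces, concordance was classified by Sunukjian \cite{Sun} and Hellsten \cite{Hel}.

None of the three invariants can be omitted. For $\rho_i$ and $\beta$ this is shown by the following computation.

\begin{thm}\label{thm:key}
Let $n\ge2$, and let $L$ be the union of an $(n-1)$-component link $L_0$ with vanishing Milnor invariants and of a knot having linking number $\pm1$ with each component of $L_0$. The classes in $\Cc{L}$ having a parametrization whose longitudes are trivial in every $N_k\pi_L$ form a subgroup isomorphic to $(\Z/2)^n$. It is generated by a full rotation of $L$ and by $n-1$ rim surgeries.

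In particular, $\Cc{L}\simeq\Z/2\oplus\Z/2$ for every $2$-component link $L$ with linking number $\pm1$.
\end{thm}

This includes the Hopf link, which is singled out in \cite{MY} as a link for which the $\overline\mu^{(4)}$-invariants give no information. For a general link, the invariants of Theorem \ref{thm:all} are only as explicit as the group $\wh\pi_L$; Remark \ref{rem:open} lists what we leave open.

\section{Algebraic closures of link groups}\label{sec:closure}

This section collects the group theory that we need. Homology has integer coefficients unless otherwise stated. We put $\Gamma_\omega G=\bigcap_k\Gamma_kG$ and $N_\infty G=\varprojlim N_kG$.

A homomorphism $G\to H$ between finitely presented groups is \emph{admissible} if it is bijective on $H_1$, surjective on $H_2$, and its image normally generates $H$. Such maps are stable under composition. A group $\Lambda$ is \emph{closed} if, for every admissible $G\to H$, each homomorphism $G\to\Lambda$ extends uniquely over $H$. By Stallings' theorem \cite{Sta}, admissible maps induce isomorphisms on all $N_k$. Hence nilpotent groups are closed. Products and inverse limits of closed groups are closed.

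\begin{theorem}[Levine \cite{Lev}]\label{thm:levine}
For every finitely presented group $G$, there is a sequence of admissible homomorphisms $G=G_0\to G_1\to\cdots$ whose direct limit is closed.
\end{theorem}

The limit is the \emph{algebraic closure} $\wh G$. It is characterized by the property that any homomorphism from $G$ to a closed group extends uniquely over $\wh G$. Thus admissible maps induce isomorphisms of closures, and there is a canonical map $\wh G\to N_\infty G$.

\begin{lemma}\label{lem:wirt}
Let $H$ be a finitely generated group, normally generated by $g_1,\dots,g_n$. There is a group
$$G=\langle x_1,\dots,x_n,y_1,\dots,y_r\mid y_j=w_j^{-1}x_{i(j)}w_j,\ 1\le j\le r\rangle,$$
where the $w_j$ are words in the $x$'s and $y$'s, and an epimorphism $G\to H$ sending $x_i$ to $g_i$. The map $F_n=\langle x_1,\dots,x_n\rangle\to G$ is admissible. Two homomorphisms from $H$ to a closed group which agree on the $g_i$ are equal.
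\end{lemma}

\begin{proof}
The group $H$ is generated by the $g_i$ and finitely many of their conjugates. Writing the conjugating elements as words in these generators gives $G$. The presentation complex of $G$ has the homology of a wedge of $n$ circles, so $H_2(G)=0$ and $F_n\to G$ is admissible. A homomorphism from $G$ to a closed group is therefore determined by the images of the $x_i$.
\end{proof}

Let $m_i,\lambda_i\in\pi_L$ be the meridians and preferred longitudes of $L$. We recall two consequences of \cite[Thm.~4]{Mil}. If all $\lambda_i$ lie in $\Gamma_q\pi_L$, then the meridians induce an isomorphism $N_{q+1}F_n\simeq N_{q+1}\pi_L$. All Milnor invariants of $L$ vanish if and only if all $\lambda_i$ lie in $\Gamma_\omega\pi_L$.

\begin{theorem}[{\cite[Thm.~E]{IIKM}}]\label{thm:iikm}
Let $G$ be a finitely generated group with $N_kG\simeq N_kF_n$ for all $k$. Then $G/\Gamma_\omega G$ has a finite classifying space, and $H_j(G/\Gamma_\omega G)=0$ for all $j\ge2$.
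\end{theorem}

The first part of the next lemma is essentially \cite[Cor.~E.1]{IIKM}; we include the short deduction.

\begin{lemma}\label{lem:dich}
\begin{itemize}
\item[(i)] Suppose that all Milnor invariants of $L$ vanish. Then $\wh\pi_L\to N_\infty\pi_L$ is injective, and each $\lambda_i$ is trivial in $\wh\pi_L$. The meridian map $F_n\to\wh\pi_L$ is a homology isomorphism, and induces $\wh F_n\simeq\wh\pi_L$.
\item[(ii)] Otherwise, some $\lambda_i$ has infinite order in $\wh\pi_L$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Write $\wh\pi_L=\varinjlim G_k$ as in Theorem \ref{thm:levine}. Each $G_k$ has the nilpotent quotients of $F_n$, so Theorem \ref{thm:iikm} applies to $P_k=G_k/\Gamma_\omega G_k$. In particular $G_k\to P_k$ is admissible, and so $G_k\to\wh\pi_L$ factors through $P_k$. The composite $P_k\to\wh\pi_L\to N_\infty\pi_L\simeq N_\infty G_k$ is the canonical map, which is injective. Hence $\wh\pi_L$ is the increasing union of the $P_k$, and embeds in $N_\infty\pi_L$. It follows that the $\lambda_i$ are trivial in $\wh\pi_L$, that $H_1(\wh\pi_L)$ is freely generated by the meridians, and that $H_j(\wh\pi_L)=0$ for $j\ge2$. Finally, $F_n\to P_0$ and $\pi_L\to P_0$ are both admissible.

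(ii) Let $q$ be the largest integer such that $\Gamma_q\pi_L$ contains all the $\lambda_j$. Some $\lambda_i$ is nontrivial in $N_{q+1}\pi_L\simeq N_{q+1}F_n$, and this group is torsion-free.
\end{proof}

\section{Invariants of parametrized concordances}\label{sec:inv}

Fix concordant links $L$ and $L'$. Fix tubular neighborhoods $\nu,\nu'\colon\bigsqcup_iS^1\times D^2\to B^3$ inducing the zero framing on each component, and let $E,E'\subset B^3$ be the exteriors. The basepoint $p$ is the north pole of $B^3$. Concordances and surface-concordances are taken to be products near the boundary.

\subsection{Parametrizations}
Let $A$ be the disjoint union of $n$ copies of $S^1\times I$. A \emph{parametrized concordance} is an embedding $c\colon A\to B^3\times I$ such that $c(z,s)=(\nu(z,0),s)$ near $s=0$ and $c(z,s)=(\nu'(z,0),s)$ near $s=1$. We write $c\csim c'$ if there is a proper embedding $A\times I\to(B^3\times I)\times I$ which restricts to $c$ and $c'$ at the two ends and is a product on $\partial A\times I$. Isotopic parametrized concordances are surface-concordant. Up to isotopy, the parametrizations of the image of $c$ are the maps $c\circ\tau_1^{k_1}\cdots\tau_n^{k_n}$, where $\tau_i$ is the Dehn twist along the core of the $i$th annulus.

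\begin{lemma}\label{lem:param}
Let $c$ be a parametrization of $C\in\CC(L,L')$. Then $C\csim C'$ if and only if $c\csim c'$ for some parametrization $c'$ of $C'$.
\end{lemma}

\begin{proof}
A surface-concordance $V$ from $C$ to $C'$ is, after straightening corners, a collar on the union of annuli $(C\times\{0\})\cup(\partial C\times I)$. The parametrization of this union given by $c$ thus extends over $V$, and we let $c'$ be its restriction to the remaining face. The converse is clear.
\end{proof}

\subsection{Meridians and longitudes}
Put $Y_0=(E\times\{0\})\cup(\partial B^3\times I)\cup(E'\times\{1\})$. Let $Y$ be the closed connected $3$-manifold obtained by gluing $A\times S^1$ to $Y_0$ by means of $\nu$ and $\nu'$. Let $T_i=S^1\times\{\frac12\}\times S^1$ be the middle torus in the $i$th component of $A\times S^1$.

Join $p$ to the points $\nu(1,1)$ and $\nu'(1,1)$ of each component by fixed arcs in $E$ and $E'$. This basing defines $m_i,\lambda_i\in\pi_L$ and $m_i'\in\pi_{L'}$. It also defines a loop $\ell_i$ in $Y$, which follows the $i$th arc in $E$, goes up $\{1\}\times I\times\{1\}\subset A\times S^1$, and returns along the $i$th arc in $E'$ and $\{p\}\times I$. The group $\pi_1Y$ is generated by the images of $\pi_L$ and $\pi_{L'}$ together with the $\ell_i$, and
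\begin{equation}\label{eq:conj}
m_i'=\ell_i^{-1}m_i\ell_i .
\end{equation}

A \emph{thickening} of $c$ is an extension to a tubular neighborhood $\tilde c\colon A\times D^2\to B^3\times I$ which is given by $\nu$ and $\nu'$ near the ends. Thickenings exist. Indeed, the zero framing of the $i$th component of $L$ extends over the $i$th annulus. It induces the zero framing at the other end, because the linking number with this annulus restricts to the usual linking number at both ends. Up to isotopy, thickenings differ by twisting the framing along $I$, and one twist multiplies $\ell_i$ by $m_i^{\pm1}$. We always use the \emph{preferred} thickening, for which each $\ell_i$ has linking number zero with the $i$th annulus. It identifies $Y$ with the boundary of the exterior $X_c$ of $c$.

The inclusion $E\to X_c$ is a homology isomorphism, by a Mayer--Vietoris argument, and $\pi_1X_c$ is normally generated by meridians. So $\pi_L\to\pi_1X_c$ is admissible, and $\pi_L\to\wh\pi_L$ has a unique extension
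$$\theta_c\colon\pi_1X_c\longrightarrow\wh\pi_L .$$

\begin{definition}
The \emph{$i$th longitude} of $c$ is $l_i(c)=\theta_c(\ell_i)\in\wh\pi_L$.
\end{definition}

Its image in $N_k\pi_L$ is a preferred longitude in the sense of \cite{MY}. The map $\pi_{L'}\to\pi_1X_c$ is admissible as well, so $\theta_c$ induces an isomorphism $\wh\varphi(C)\colon\wh\pi_{L'}\to\wh\pi_L$. It depends only on the image $C$ of $c$, induces the maps $\varphi_k(C)$, and takes stacking to composition. By \eqref{eq:conj}, it sends $m_i'$ to $l_i(c)^{-1}m_il_i(c)$.

\begin{lemma}\label{lem:bdry}
If $l_i(c)=l_i(c')$ for all $i$, then $\theta_c$ and $\theta_{c'}$ agree on $\pi_1Y$.
\end{lemma}

\begin{proof}
They agree on $\pi_L$ and on the $\ell_i$, hence on the $m'_i$ by \eqref{eq:conj}. By Lemma \ref{lem:wirt} they agree on $\pi_{L'}$.
\end{proof}

\subsection{Rokhlin invariants}
The differential of $\tilde c$ along the arc $\{1\}\times I\times\{0\}$ of the $i$th component of $A\times D^2$ is a path of frames of $\R^4$. Its endpoints do not depend on $c$.

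\begin{definition}
The \emph{$i$th Rokhlin invariant} $\rho_i(c,c')\in\pi_1(GL_4^+(\R))=\Z/2$ is the class of the loop formed by the paths associated with $c$ and $c'$.
\end{definition}

This is an analogue for arcs of Rokhlin's quadratic form. Clearly $\rho_i(c,c'')=\rho_i(c,c')+\rho_i(c',c'')$. The spin structure of $\R^4$ restricts to $X_c$, and gives a spin structure $\sigma_c$ on $Y$. The class $\sigma_c-\sigma_{c'}\in H^1(Y;\Z/2)$ vanishes on $Y_0$, and its value on $\ell_i$ is $\rho_i(c,c')$. Therefore
\begin{equation}\label{eq:spin}
\sigma_c-\sigma_{c'}\ \text{ is Poincar\'e dual to }\ \sum_i\rho_i(c,c')\,[T_i].
\end{equation}
In particular $\sigma_c=\sigma_{c'}$ if and only if all $\rho_i(c,c')$ vanish.

\subsection{The bordism invariant}
Suppose that $l_i(c)=l_i(c')$ and $\rho_i(c,c')=0$ for all $i$, and set
$$M(c,c')=X_c\cup_Y(-X_{c'}).$$
The spin structures of the two halves glue, in a unique way since $Y$ is connected. By Lemma \ref{lem:bdry} and van Kampen's theorem, $\theta_c$ and $\theta_{c'}$ define a map $M(c,c')\to B\wh\pi_L$.

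\begin{definition}
We denote by $\beta(c,c')\in\Sp4(B\wh\pi_L)$ the bordism class of this map.
\end{definition}

The intersection form of a codimension zero submanifold of $\R^4$ vanishes. By Novikov additivity, $M(c,c')$ thus has signature zero. Recall also the cut-and-paste identity
\begin{equation}\label{eq:cut}
[Q_1\cup-Q_3]=[Q_1\cup-Q_2]+[Q_2\cup-Q_3],
\end{equation}
valid for spin manifolds $Q_1,Q_2,Q_3$ over a given space with a common boundary. It gives $\beta(c,c'')=\beta(c,c')+\beta(c',c'')$ whenever these terms are defined.

If $f$ is a map from a closed spin $4$-manifold to a torus, a regular fiber of $f$ inherits a spin structure. Its class $\Arf(f)\in\Sp2=\Z/2$ is a spin bordism invariant of $f$.

\subsection{Twists, rotations and rim surgeries}
We now compute the effect of three operations. The first is precomposition with a Dehn twist $\tau_i$.

For the second, let $r_t$ $(t\in I)$ be a full turn of $B^3$ about the axis through $p$, stationary near $t=0,1$. Put $\mathcal R(x,t)=(r_t(x),t)$. The \emph{rotation} of $c$ is $\mathcal Rc=\mathcal R\circ c$.

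The third is the rim surgery of Fintushel and Stern \cite{FS}. Let $J$ be a long trefoil in $D^2\times I$. Inside the neighborhood $S^1\times(D^2\times I)$ of the $i$th component of $L\times I$, slightly enlarged, replace $S^1\times(\{0\}\times I)$ by $S^1\times J$. This gives a parametrized concordance $J_i$ from $L$ to itself.

\begin{lemma}\label{lem:ops}
Let $c$ be a parametrized concordance from $L$ to $L'$.
\begin{itemize}
\item[(i)] We have $l_i(c\circ\tau_i)=\lambda_i\,l_i(c)$ and $\rho_i(c\circ\tau_i,c)=1$. The other longitudes are unchanged, and the other Rokhlin invariants vanish.
\item[(ii)] For all $j$, we have $l_j(\mathcal Rc)=l_j(c)$ and $\rho_j(\mathcal Rc,c)=1$.
\item[(iii)] For all $j$, we have $l_j(J_i\cdot c)=l_j(c)$ and $\rho_j(J_i\cdot c,c)=0$. The class $\beta(J_i\cdot c,c)$ is represented by a composite
$$Q\stackrel{h}{\longrightarrow}T_i\longrightarrow B\wh\pi_L,$$
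where $\Arf(h)=1$ and the second map is given by $\lambda_i$ and $m_i$.
\end{itemize}
\end{lemma}

\begin{proof}
A framed knot in $\R^3$ defines a loop of frames, with the tangent vector first, and so does a framed long knot. The class of this loop in $\pi_1(SO(3))$ changes when a twist is added to the framing. It is preserved by a crossing change, which alters the framing number by $2$. Comparing with a round circle and with a straight line, we see that for the zero framing this class is nontrivial for any knot, and trivial for any long knot.

(i) The image under $\tau_i$ of the arc $\{1\}\times I$ is homotopic to the circle $S^1\times\{0\}$ followed by this arc. As $\lambda_i$ has linking number zero with the $i$th annulus, $\tilde c\circ(\tau_i\times\mathrm{id})$ is a preferred thickening, and $l_i$ is multiplied by $\lambda_i$. The differential of $\tau_i$ is a shear. Hence the path of frames changes, up to homotopy, by the loop of frames of the zero-framed $i$th component of $L$, which is nontrivial.

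(ii) The diffeomorphism $\mathcal R\colon X_c\to X_{\mathcal Rc}$ fixes $E$, $E'$ and $\{p\}\times I$, and it carries $\ell_j$ to $\ell_j$. So the longitudes agree. The $j$th path of frames is multiplied by the differential of $\mathcal R$ along an arc from $B^3\times\{0\}$ to $B^3\times\{1\}$. This loop is homotopic to $t\mapsto r_t\oplus1$, which is nontrivial.

(iii) Let $E_J$ and $E_U$ be the exteriors in $D^2\times I$ of $J$ and of the straight arc, with boundaries identified by the zero framings. The exterior of $J_i\cdot c$ is obtained from $X_c$ by replacing a copy of $S^1\times E_U$ by $S^1\times E_J$. Since $E_U\simeq S^1$, the identity of the boundary extends to a map $E_J\to E_U$. This gives a map $X_{J_i\cdot c}\to X_c$ which is the identity on $Y$. By uniqueness, $\theta_{J_i\cdot c}$ is the composite of this map with $\theta_c$, so the longitudes agree. The Rokhlin invariants vanish by the first paragraph.

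The double of $X_c$ bounds $X_c\times I$ over $B\wh\pi_L$. By \eqref{eq:cut}, the class $\beta(J_i\cdot c,c)$ is therefore represented by $Q=S^1\times(E_J\cup-E_U)$. The map to $B\wh\pi_L$ factors through a map $h\colon Q\to T_i$, which is the identity on the first factor and abelianization on the second. A regular fiber of $h$ is a Seifert surface for the trefoil, capped off by a disk. The spin structure of the Seifert surface is induced from $\R^3$, so its quadratic form is $x\mapsto\mathrm{lk}(x,x^+)$ mod $2$. Thus $\Arf(h)$ is the Arf invariant of the trefoil, which is $1$.
\end{proof}

\section{Classification up to surface-concordance}\label{sec:class}

In this section we prove Theorem \ref{thm:all}. By Lemma \ref{lem:param}, it is enough to treat parametrized concordances.

\subsection{Invariance}
Let $w\colon A\times I\to(B^3\times I)\times I$ be a surface-concordance from $c$ to $c'$, and let $Z$ be its exterior. Since $A\times I$ deformation retracts onto $(A\times\{0\})\cup(\partial A\times I)$, the preferred thickening of $c$ extends to a thickening of $w$ which is a product over $\partial A\times I$. This gives a thickening of $c'$, and a decomposition
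$$\partial Z=X_c\cup(Y\times I)\cup(-X_{c'}).$$
The two copies of $\ell_i$ are homotopic in $Y\times I$. They have the same linking number with the $i$th component of $w$, so the thickening of $c'$ is the preferred one.

As for $X_c$, the inclusion $E\to Z$ is a homology isomorphism and $\pi_1Z$ is normally generated by meridians. So $\pi_L\to\wh\pi_L$ extends over $\pi_1Z$. By uniqueness, the extension restricts to $\theta_c$ and to $\theta_{c'}$. Hence $l_i(c)=l_i(c')$ for all $i$. The spin structure of $Z\subset\R^5$ restricts to those of $X_c$ and $X_{c'}$. Hence $\sigma_c=\sigma_{c'}$, and all $\rho_i(c,c')$ vanish. Finally, $Z$ is a spin null-bordism of $M(c,c')$ over $B\wh\pi_L$.

\subsection{Completeness}
Assume now that the longitudes agree, that the Rokhlin invariants vanish and that $\beta(c,c')=0$. There is then a compact connected spin $5$-manifold $W$, with
$$\partial W=X_c\cup(Y\times I)\cup(-X_{c'}),$$
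and a homomorphism $\pi_1W\to\wh\pi_L$ extending $\theta_c$ and $\theta_{c'}$. We shall modify the interior of $W$ until it is the exterior of a surface-concordance.

\subsubsection{The fundamental group}
Write $\wh\pi_L=\varinjlim G_k$ as in Theorem \ref{thm:levine}. Since $\pi_1W$ is finitely presented, it maps to some $G_k$, lifting the map to $\wh\pi_L$. Since $\pi_L$ is finitely generated, after increasing $k$ the composite $\pi_L\to\pi_1W\to G_k$ is the given admissible map.

Taking connected sums with copies of $S^1\times S^4$, we make $\pi_1W\to G_k$ onto. Its kernel is then normally generated by finitely many elements, because $G_k$ is finitely presented. Represent them by disjoint circles in the interior of $W$, and do surgery on these circles, with the framings for which the spin structure extends. We now have:
\begin{equation}\label{eq:star}
\text{$W$ is spin, and $\pi_L\to\pi_1W$ is admissible.}
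\end{equation}

\subsubsection{Filling in}
For any $W$ with this boundary satisfying \eqref{eq:star}, define
$$N=W\cup(A\times D^2\times I),$$
where the gluing is along $A\times S^1\times I\subset Y\times I$. The thickenings of $c$ and $c'$ identify $\partial N$ with $\partial\big((B^3\times I)\times I\big)$. The submanifold $V=A\times\{0\}\times I$ of $N$ has exactly the boundary required of a surface-concordance from $c$ to $c'$.

\begin{lemma}\label{lem:spheres}
The manifold $N$ is simply connected. Every element of $H_2(N)$ is represented by a $2$-sphere embedded in the interior of $W$ with trivial normal bundle.
\end{lemma}

\begin{proof}
The group $\pi_1N$ is the quotient of $\pi_1W$ by the meridians, which generate it normally by \eqref{eq:star}. By excision, $H_2(N,W)$ is freely generated by the $n$ meridian disks. Their boundaries form a basis of $H_1(W)$, so $H_2(W)\to H_2(N)$ is onto.

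The group $H_2(E)$ is generated by the boundary tori of $E$, and it surjects onto $H_2(\pi_L)$, hence onto $H_2(\pi_1W)$. By Hopf's exact sequence
$$\pi_2W\longrightarrow H_2(W)\longrightarrow H_2(\pi_1W)\longrightarrow0,$$
these tori and the spherical classes generate $H_2(W)$. The tori bound solid tori in $N$. Therefore $\pi_2W\to H_2(N)$ is onto. A generic $2$-sphere in the $5$-manifold $W$ is embedded, and its normal bundle is trivial because $W$ is spin.
\end{proof}

\subsubsection{Killing the second homology}
Surgery on a framed $2$-sphere in the interior of $W$ does not change $\pi_1W$ or $\partial W$, and the spin structure extends over it. So \eqref{eq:star} is preserved, and Lemma \ref{lem:spheres} applies again after each such surgery. We can thus follow the argument of Kervaire and Milnor \cite[\S 5]{KM} while staying inside $W$.

Let $N'$ result from $N$ by surgery on a framed sphere representing $a\in H_2(N)$, and let $a'\in H_2(N')$ be the class of the belt sphere. Recall that $\partial N$ is a sphere. We use the following facts from \cite[Lemmas 5.6--5.8]{KM} and their proofs:
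\begin{itemize}
\item $H_2(N)/\langle a\rangle\simeq H_2(N')/\langle a'\rangle$;
\item if $a$ generates an infinite cyclic direct summand, then $a'=0$;
\item the groups $H_2(N)$ and $H_2(N')$ have different ranks.
\end{itemize}
By the first two facts, we can replace $H_2(N)$ by its torsion subgroup. If this finite group contains some $a\neq0$, do surgery on $a$. By the first and third facts, $a'$ has infinite order. The torsion subgroup of $H_2(N')$ then embeds in $H_2(N)/\langle a\rangle$, so it is smaller than $H_2(N)$. Repeating these two steps, we reach $H_2(N)=0$. By duality, $N$ is now contractible.

Glue a copy of $(B^3\times I)\times I$ to $N$ along the given identification of boundaries. The result is a homotopy $5$-sphere, and hence is diffeomorphic to $S^5$ \cite{KM,Sma}. By the disk theorem \cite{Pal}, the identification of $\partial N$ extends to a diffeomorphism $N\simeq(B^3\times I)\times I$. The image of $V$ is a surface-concordance from $c$ to $c'$. This proves Theorem \ref{thm:all}.\qed

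\section{Completeness of Milnor invariants}\label{sec:milnor}

The invariants $\overline\mu^{(4)}$ and $\varphi_k$ are determined by the longitudes of any parametrization, and they are surface-concordance invariants \cite[Thms.~1 and 4]{MY}. The issue in Theorem \ref{thm:milnor} is their completeness.

\subsection{Proof of Theorem \ref{thm:milnor}}
Assume (i), and let $c,c'$ parametrize $C,C'\in\CC(L,L')$. The meridians identify $N_k\pi_L$ with $N_kF_n$, and the $\overline\mu^{(4)}$-invariants have no indeterminacy. If they coincide for $C$ and $C'$, then $l_i(c)$ and $l_i(c')$ have the same Magnus expansion, so they agree in every $N_kF_n$.

The same conclusion holds if $\varphi_k(C)=\varphi_k(C')$ for all $k$. Indeed, $l_i(c')l_i(c)^{-1}$ then commutes with $m_i$ in $N_{k+1}F_n$. The centralizer of $m_i$ in this group is generated by $m_i$ and $\Gamma_kF_n$, as one sees from the Magnus expansion \cite[Ch.~5]{MKS}. Since both longitudes have exponent sum zero in $m_i$, they agree in $N_kF_n$.

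In either case, Lemma \ref{lem:dich}(i) gives $l_i(c)=l_i(c')$ in $\wh\pi_L$. Replace $c'$ by $c'\circ\tau_i$ for each $i$ such that $\rho_i(c,c')=1$. By Lemma \ref{lem:ops}(i), all Rokhlin invariants now vanish. The longitudes have not changed, since $\lambda_i=1$ in $\wh\pi_L$. So $\beta(c,c')$ is defined.

The homology isomorphism $F_n\to\wh\pi_L$ induces an isomorphism
$$\Sp4(B\wh\pi_L)\simeq\Sp4\Big(\bigvee_nS^1\Big)\simeq\Sp4\oplus\big(\Sp3\big)^n\simeq\Z,$$
and this group is detected by the signature. Hence $\beta(c,c')=0$, and $C\csim C'$ by Theorem \ref{thm:all}. This proves (ii) and (iii).

Conversely, suppose that (i) fails. By Lemma \ref{lem:dich}(ii), some $\lambda_i$ has infinite order in $\wh\pi_L$. Take any $C\in\CC(L,L')$, with a parametrization $c$. By Lemma \ref{lem:ops}(ii), the concordances $C$ and $\mathcal R(C)$ have the same invariants $\overline\mu^{(4)}$ and $\varphi_k$. If they were surface-concordant, we would have $\mathcal Rc\csim c\circ\tau_1^{k_1}\cdots\tau_n^{k_n}$ for some integers $k_j$. Comparing the $i$th longitudes gives $\lambda_i^{k_i}=1$, so $k_i=0$. The $i$th Rokhlin invariant shows that $k_i$ is odd. This contradiction shows that (ii) and (iii) fail.\qed

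\medskip
Let $R=\mathcal R(L\times I)$. For any $C\in\CC(L)$, both $R\cdot C$ and $C\cdot R$ are isotopic to $\mathcal R(C)$. Moreover $R\cdot R$ is isotopic to $L\times I$, because a double turn is null-homotopic in $SO(3)$. So $R$ is a central element of $\Cc{L}$, of order at most $2$.

\begin{corollary}\label{cor:torsion}
If all Milnor invariants of $L$ vanish, the group $\Cc{L}$ is residually torsion-free nilpotent. Otherwise it contains a central element of order $2$.
\end{corollary}

\begin{proof}
In the first case, the group embeds in $\prod_k\Autc(N_kF_n)$ by Theorem \ref{thm:milnor}. Filter $\Autc(N_kF_n)$ by the subgroups acting trivially on $N_jF_n$, for $2\le j\le k$. This is a central series, and its successive quotients embed in the torsion-free groups $\mathrm{Hom}(\Z^n,\Gamma_jF_n/\Gamma_{j+1}F_n)$. In the second case, we have just shown that $R$ is nontrivial.
\end{proof}

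\subsection{Proof of Theorem \ref{thm:slice}}
By Theorem \ref{thm:all} and Lemma \ref{lem:bdry}, the map $\wh\varphi$ induces a homomorphism $\Cc{L}\to\Autc(\wh\pi_L)$. It is injective by Theorem \ref{thm:milnor}. Conjugation by a concordance $X$ from $L$ to $O_n$ identifies $\Cc{O_n}$ with $\Cc{L}$ \cite[Prop.~1]{MY}, and conjugation by $\wh\varphi(X)$ identifies $\Autc(\wh F_n)$ with $\Autc(\wh\pi_L)$. Both assertions will thus follow if every $\alpha\in\Autc(\wh F_n)$ is realized by a ribbon $2$-string link.

We adapt the realization procedure of \cite{ABMW,MY}. Write $\alpha(x_i)=a_i^{-1}x_ia_i$. The elements $a_i$ come from one term of the sequence of Theorem \ref{thm:levine} for $F_n$. Applying Lemma \ref{lem:wirt} to this term, we obtain a group
$$G=\langle x_i,y_j\mid y_j=w_j^{-1}x_{i(j)}w_j\rangle,$$
a homomorphism $G\to\wh F_n$ extending $F_n\to\wh F_n$, and words $u_i$ in the generators of $G$ which map to the $a_i$. We may take the $w_j$ to be nonempty words.

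Consider the unreduced words
$$v_i=\Big(\prod_{j\,:\,i(j)=i}w_jw_j^{-1}\Big)\,u_i .$$
Build a welded string link whose $i$th strand has one undercrossing for each letter of $v_i$, in order. Name $x_i$ the initial arc of this strand, and name $y_j$ the arc reached at the end of the subword $w_j$. At each undercrossing, let the strand pass below the arc named by the corresponding letter, with the sign given by its exponent. Virtual crossings allow any such data to be drawn.

In the Wirtinger group of this diagram, the arc reached after an initial subword $v$ of $v_i$ equals $v^{-1}x_iv$. Eliminating the unnamed arcs therefore leaves the presentation of $G$, and the final arc of the $i$th strand equals $u_i^{-1}x_iu_i$. Satoh's Tube map turns the diagram into a ribbon $2$-string link $C$ with the same group and the same bottom and top meridians \cite{Sat,ABMW}. By uniqueness, the map $\theta_c$ is our homomorphism $G\to\wh F_n$. So $\wh\varphi(C)$ and $\alpha$ agree on $F_n$, and hence on $\wh F_n$.\qed

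\section{An application to non-slice links}\label{sec:appli}

We finally prove Theorem \ref{thm:key}. Write $L=K_1\cup\dots\cup K_n$, with $L_0=K_1\cup\dots\cup K_{n-1}$ and $\varepsilon_j=\mathrm{lk}(K_j,K_n)=\pm1$ for $j<n$. For $j<n$, let $f_j\colon B\wh\pi_L\to S^1\times S^1$ be the map given by the linking numbers with $K_j$ and $K_n$. Its degree on the torus $T_i$ is $\pm1$ if $i=j$ or $i=n$, and $0$ otherwise.

\subsection{The closure and its bordism group}

\begin{lemma}\label{lem:key}
The map $\wh\pi_L\to N_\infty\pi_L$ is injective. A class in $\Sp4(B\wh\pi_L)$ is determined by its signature and by the Arf invariants of its composites with $f_1,\dots,f_{n-1}$.
\end{lemma}

\begin{proof}
Let $P=\pi_{L_0}/\Gamma_\omega\pi_{L_0}$. By Theorem \ref{thm:iikm}, $P$ is finitely presented and $H_2(P)=0$. Let $g\colon\pi_L\to P\times\Z$ be given by the projection and by the linking number with $K_n$. This map is onto, and bijective on $H_1$. For $j<n$, we have $g(m_j)=(m_j,0)$ and $g(\lambda_j)=(1,\varepsilon_j)$. So the tori $T_j$, $j<n$, map to a basis of $H_2(P\times\Z)\simeq H_1(P)$, and $g$ is admissible.

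The product of an admissible map with the identity of $\Z$ is admissible, and a product of closed groups is closed. Hence
$$\wh\pi_L\simeq\wh P\times\Z\simeq\wh\pi_{L_0}\times\Z .$$
The first assertion now follows from Lemma \ref{lem:dich}(i). That lemma also shows that $F_{n-1}\times\Z\to\wh\pi_L$ is a homology isomorphism. The space $(\bigvee_{n-1}S^1)\times S^1$ splits stably as a wedge of $n$ circles and $n-1$ two-spheres. Therefore
$$\Sp4(B\wh\pi_L)\simeq\Sp4\oplus\big(\Sp3\big)^n\oplus\big(\Sp2\big)^{n-1}\simeq\Z\oplus(\Z/2)^{n-1}.$$
The $j$th coordinate in $(\Sp2)^{n-1}$ is the class of the preimage of a point of the $j$th $2$-cell, that is, of a regular fiber of $f_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:key}}
Call a parametrized concordance from $L$ to itself \emph{normalized} if its longitudes are trivial in $\wh\pi_L$. By Lemma \ref{lem:key}, this is the condition in the statement. Each $\lambda_i$ has infinite order in $H_1(\pi_L)$, so a concordance has at most one normalized parametrization up to isotopy. By Lemma \ref{lem:param} and Theorem \ref{thm:all}, normalized $c$ and $c'$ have surface-concordant images if and only if $c\csim c'$. Let $e$ be the product parametrization of $L\times I$.

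We claim that, for normalized $c$, the invariant $\rho_i(c,e)$ does not depend on $i$. Fix $j<n$. By Lemma \ref{lem:bdry}, we can choose the maps $X_c\to S^1\times S^1$ and $X_e\to S^1\times S^1$ defined by $f_j$ so that they agree on $Y$. A regular fiber in $Y$ is a closed $1$-manifold $\gamma$ with framed normal bundle, and it bounds the fibers in $X_c$ and in $X_e$. So the two spin structures on $\gamma$ induced by $\sigma_c$ and $\sigma_e$ are both null-bordant. Their classes in $\Sp1=\Z/2$ differ by the value of $\sigma_c-\sigma_e$ on $\gamma$. By \eqref{eq:spin}, we get
$$0=\sum_i\rho_i(c,e)\deg(f_j|_{T_i})=\rho_j(c,e)+\rho_n(c,e)\pmod 2,$$
which proves the claim.

By Lemma \ref{lem:ops}(ii), exactly one of $c$ and $\mathcal Rc$ has vanishing Rokhlin invariants relative to $e$. For a normalized $c$ with this property, let $b(c)\in(\Z/2)^{n-1}$ be the vector of Arf invariants of $\beta(c,e)$ given by the maps $f_j$. By Theorem \ref{thm:all}, Lemma \ref{lem:key} and the additivity of $\beta$, two such concordances are surface-concordant if and only if they have the same vector $b$.

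Let $i<n$. By Lemma \ref{lem:ops}(iii) and the values of $\deg(f_j|_{T_i})$, replacing $c$ by $J_i\cdot c$ adds the $i$th basis vector to $b(c)$. It follows that every such $c$ is surface-concordant to a product of $J_1,\dots,J_{n-1}$, and that these $n-1$ elements generate a subgroup isomorphic to $(\Z/2)^{n-1}$. The rotation $R$ is central, has order at most $2$, and lies outside this subgroup because its Rokhlin invariants are nonzero. So the normalized classes form a subgroup isomorphic to $(\Z/2)^n$, with basis $R,J_1,\dots,J_{n-1}$.

If $n=2$, then $L_0$ is a knot and $P=\Z$, so that $\wh\pi_L=\Z^2$ and Theorem \ref{thm:iikm} is not needed. Each $l_i(c)$ has exponent sum zero in $m_i$, and so is a power of $\lambda_i$. By Lemma \ref{lem:ops}(i), every concordance has a normalized parametrization. Hence $\Cc{L}\simeq\Z/2\oplus\Z/2$.\qed

\begin{remark}\label{rem:open}
For links with vanishing Milnor invariants, and for the links of Theorem \ref{thm:key}, the invariants of Theorem \ref{thm:all} reduce to longitudes in nilpotent quotients and finitely many mod $2$ invariants. We have not proved such a reduction for all links. In particular, we do not know whether the image of $\beta(c,c')$ in $H_4(\wh\pi_L)$ can be nonzero. We also do not determine, for a general non-slice link, which longitudes are realized by concordances.
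\end{remark}

\end{document}
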